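\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fasw}{\mathrm{fas}_w}
\newcommand{\sur}{\mathrm{sur}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{A short proof of the optimal bound for minimum weight\\ feedback arc sets in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an oriented graph $D$ of maximum degree $\Delta\ge1$ whose arcs carry nonnegative weights summing to $w(D)$. Zhou (2026) proved that $D$ has a feedback arc set of weight at most
\[
\frac{w(D)}2-\frac{\sqrt2}{12}\sum_v w_2(v)\;\le\;\Bigl(\frac12-\frac{\sqrt2}{6\sqrt\Delta}\Bigr)w(D),
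\]
where $w_2(v)$ is the Euclidean norm of the arc weights at $v$, and that the constants are optimal. The original proof uses Fourier analysis and a long case analysis. We give a short, self-contained proof that uses neither. It compares the first and third absolute moments of the imbalance of a vertex in a random ordering, by induction on the degree, and then applies the Cauchy--Schwarz inequality. The argument also identifies the extremal digraphs.
\end{abstract}

\section{Introduction}

An \emph{oriented graph} is a finite digraph without loops in which any two vertices are joined by at most one arc. Let $D=(V,A)$ be an oriented graph with weights $w\colon A\to\R_{\ge0}$ and total weight $w(D)$. A \emph{feedback arc set} is a set of arcs meeting every directed cycle, and $\fasw(D)$ is the least weight of such a set. We write $\Delta=\Delta(D)$ for the largest number of arcs incident with one vertex, and put
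\[
w_2(v)\;=\;\Bigl(\sum_{e\ni v}w(e)^2\Bigr)^{1/2}\qquad(v\in V).
\]

The \emph{surplus} $\sur(\sigma)$ of an ordering $\sigma$ of $V$ is the weight of the arcs pointing forward in $\sigma$ minus the weight of those pointing backward. The backward arcs form a feedback arc set, and every feedback arc set contains the backward arcs of some ordering. Thus
\begin{equation}\label{eq:ordering}
\fasw(D)\;=\;\frac12\Bigl(w(D)-\max_\sigma\sur(\sigma)\Bigr).
\end{equation}

For unit weights, Berger and Shor \cite{BS90,BS97} obtained $\fasw(D)\le(\frac12-\frac{c}{\sqrt\Delta})\,w(D)$ with an absolute constant $c>0$. Alon \cite{Alo02} established this for arbitrary weights with $c=\frac1{16\sqrt2}$. The dependence on $\Delta$ cannot be improved, by work of Jung \cite{Jun70} and Spencer \cite{Spe71} on tournaments. Zhou \cite{Zho26} recently found the largest constant $c^*$ for which the bound holds in all weighted oriented graphs with $\Delta\ge1$.

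\begin{theorem}[Zhou \cite{Zho26}]\label{thm:main}
If $D$ is a weighted oriented graph with $\Delta\ge1$, then some ordering $\sigma$ of $V$ satisfies
\begin{equation}\label{eq:surplus}
\sur(\sigma)\;\ge\;\frac{\sqrt2}{6}\sum_{v\in V}w_2(v)\;\ge\;\frac{\sqrt2\,w(D)}{3\sqrt\Delta},
\end{equation}
and so
\begin{equation}\label{eq:fas}
\fasw(D)\;\le\;\frac{w(D)}2-\frac{\sqrt2}{12}\sum_{v\in V}w_2(v)\;\le\;\Bigl(\frac12-\frac{\sqrt2}{6\sqrt\Delta}\Bigr)w(D).
\end{equation}
The directed triangle with unit weights gives equality throughout \eqref{eq:surplus} and \eqref{eq:fas}. In particular, $c^*=\frac{\sqrt2}6$.
\end{theorem}

Our proof of Theorem~\ref{thm:main} has two parts. The first is the same as in \cite{Zho26}. The peeling scheme of Berger and Shor, run in a random order, reduces the theorem to the inequality $\E|X|\ge\frac{\sqrt2}6w_2(v)$, where $X$ is the signed weight of the arcs joining a vertex $v$ to the vertices after it.

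The second part is the proof of that inequality, which takes up most of \cite{Zho26}. There, weight vectors without a dominant coordinate are handled by Fourier analysis, using results of von Bahr and Esseen \cite{vBE65} and of Havrilla and Tkocz \cite{HT21}. The other vectors require a series of reductions and numerical estimates. We treat all vectors at once, by bounding $\E|X|^3$ in terms of $\E|X|$ and using $(\E X^2)^2\le\E|X|\,\E|X|^3$.

This route through the third moment is due to Tang and Tkocz \cite[Lemma~1 and Section~5.2]{TT26}. They show that $\E|S|^3\le2\,\E S^2\,\E|S|$ for a weighted sum $S$ of independent uniform signs, and deduce Szarek's sharp Khintchine inequality \cite{Sza76}. Their bound does not hold for $X$, whose summands are dependent and not symmetric: it already fails at a vertex of the directed triangle. The new ingredient here is Lemma~\ref{lem:third}, a sharp comparison that does hold for $X$. We prove it by conditioning on the first element of the random order. None of the cited results is needed in the proof.

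Section~\ref{sec:peel} reduces Theorem~\ref{thm:main} to the first-moment inequality (Theorem~\ref{thm:first}), and Section~\ref{sec:moment} proves that inequality. Section~\ref{sec:conclusion} records two by-products and comments on a conjecture from \cite{Zho26}.

\section{The peeling scheme}\label{sec:peel}

Given an ordering $\pi$ of $V$, let $X_v(\pi)$ be the weight of the arcs from $v$ to later vertices minus the weight of the arcs from later vertices to $v$. The next lemma is the procedure of Berger and Shor \cite{BS90,BS97}; see also \cite[Section~2]{Zho26}.

\begin{lemma}\label{lem:peel}
For every ordering $\pi$ of $V$ there is an ordering $\sigma$ with $\sur(\sigma)=\sum_{v\in V}|X_v(\pi)|$.
\end{lemma}

\begin{proof}
Start with an empty list and insert the vertices in the reverse of the order $\pi$. Put $v$ at the front of the list if $X_v(\pi)\ge0$, and at the back otherwise. The vertices already in the list are those that follow $v$ in $\pi$, so the arcs joining them to $v$ contribute exactly $|X_v(\pi)|$ to the surplus. Each arc is counted once.
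\end{proof}

We now deduce the main theorem from Theorem~\ref{thm:first}, which is proved in the next section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\pi$ uniformly at random, and fix a vertex $v$ with neighbours $u_1,\dots,u_k$. Let $a_j$ be the weight of the arc between $v$ and $u_j$, with a plus sign if its tail is $v$ and a minus sign otherwise. Then $\norm a_2=w_2(v)$, and $X_v(\pi)$ is the sum of the $a_j$ for which $u_j$ follows $v$. The relative order of $v,u_1,\dots,u_k$ is uniform, so Theorem~\ref{thm:first} gives
\[
\E|X_v(\pi)|\;\ge\;\frac{\sqrt2}6\,w_2(v).
\]
Hence $\sum_v|X_v(\pi)|\ge\frac{\sqrt2}6\sum_vw_2(v)$ for some $\pi$, and Lemma~\ref{lem:peel} yields the first inequality in \eqref{eq:surplus}. The second holds because, by Cauchy--Schwarz,
\[
2w(D)\;=\;\sum_{v}\sum_{e\ni v}w(e)\;\le\;\sqrt\Delta\,\sum_vw_2(v).
\]
Now \eqref{eq:fas} follows from \eqref{eq:ordering}.

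For the directed triangle with unit weights, $\fasw(D)$ and the maximum surplus are both $1$, while $\Delta=2$, $w(D)=3$ and $w_2(v)=\sqrt2$ at each vertex. So all six expressions in \eqref{eq:surplus} and \eqref{eq:fas} equal $1$, and $c^*=\frac{\sqrt2}6$.
\end{proof}

\section{The sharp first-moment inequality}\label{sec:moment}

Let $k\ge0$ and $a\in\R^k$. Order the set $\{0,1,\dots,k\}$ uniformly at random. For $1\le j\le k$, let $\xi_j=1$ if $j$ comes after $0$, and $\xi_j=0$ otherwise. Put
\[
X\;=\;\sum_{j=1}^ka_j\xi_j,\qquad s\;=\;\sum_{j=1}^ka_j,\qquad Q\;=\;\sum_{j=1}^ka_j^2 .
\]
We have $\E\xi_j=\frac12$. For $i\ne j$ we have $\E\xi_i\xi_j=\frac13$, the probability that $0$ is the first of $0,i,j$. Therefore
\begin{equation}\label{eq:moments}
\E X\;=\;\frac s2,\qquad \E X^2\;=\;\frac Q2+\frac{s^2-Q}3\;=\;\frac{Q+2s^2}6 .
\end{equation}

\begin{lemma}\label{lem:third}
For every $a\in\R^k$,
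\[
2\,\E|X|^3\;\le\;(Q+s^2)\,\E|X| .
\]
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ both sides vanish, so let $k\ge1$. Replacing $a$ by $-a$ if necessary, assume that $s\ge0$. Write $T=Q+s^2$.

The variable $X_j=X-a_j\xi_j$ is the analogue of $X$ for the vector obtained by deleting $a_j$. This deletion turns $T$ into $(Q-a_j^2)+(s-a_j)^2=T-2sa_j$, so the induction hypothesis says that
\begin{equation}\label{eq:ih}
T\,\E|X_j|-2\,\E|X_j|^3\;\ge\;2sa_j\,\E|X_j| .
\end{equation}
The numbers $|X_j|$ and $|X|$ differ by at most $|a_j|\xi_j$, so $a_j|X_j|\ge a_j|X|-a_j^2\xi_j$ whatever the sign of $a_j$. Sum over $j$, take expectations, and use $\E|X|\ge\E X=s/2$ to get
\begin{equation}\label{eq:triangle}
2\sum_{j=1}^ka_j\,\E|X_j|\;\ge\;2s\,\E|X|-Q\;\ge\;s^2-Q .
\end{equation}

Now condition on the first element of the random order. If it is $0$, then $X=s$. If it is $j\ge1$, then $\xi_j=0$ and the other elements are still in uniformly random order, so the conditional law of $X$ is the law of $X_j$. Thus
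\begin{equation}\label{eq:rec}
(k+1)\,\E|X|^p\;=\;s^p+\sum_{j=1}^k\E|X_j|^p\qquad(p=1,3).
\end{equation}
Applying \eqref{eq:rec}, \eqref{eq:ih} and \eqref{eq:triangle} in turn, we obtain
\begin{align*}
(k+1)\bigl(T\,\E|X|-2\,\E|X|^3\bigr)
&\;=\;Ts-2s^3+\sum_{j=1}^k\bigl(T\,\E|X_j|-2\,\E|X_j|^3\bigr)\\
&\;\ge\;s\Bigl(Q-s^2+2\sum_{j=1}^ka_j\,\E|X_j|\Bigr)\;\ge\;0.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:first}
For every $a\in\R^k$,
\[
\E|X|\;\ge\;\frac{\sqrt2}6\sqrt{Q+3s^2}\;\ge\;\frac{\sqrt2}6\,\norm a_2 .
\]
\end{theorem}

\begin{proof}
We may assume that $a\ne0$. By \eqref{eq:moments}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:third},
\begin{equation}\label{eq:cs}
\frac{(Q+2s^2)^2}{36}\;=\;(\E X^2)^2\;\le\;\E|X|\;\E|X|^3\;\le\;\frac{Q+s^2}2\,(\E|X|)^2 .
\end{equation}
Since $(Q+2s^2)^2\ge(Q+s^2)(Q+3s^2)$, it follows that $(\E|X|)^2\ge(Q+3s^2)/18$.
\end{proof}

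The proof of Theorem~\ref{thm:main} is now complete.

\begin{remark}[The integrated form]
As in \cite{Zho26}, one can generate the random order from independent uniform labels in $[0,1]$. Given that $0$ has label $1-q$, the $\xi_j$ are independent Bernoulli($q$) variables $B_j(q)$. So Theorem~\ref{thm:first}, which is tight for $a=(1,-1)/\sqrt2$, also recovers the main analytic result of that paper:
\[
\inf_{\norm a_2=1}\int_0^1\E\Bigl|\sum_ja_jB_j(q)\Bigr|\,dq\;=\;\frac{\sqrt2}6 .
\]
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

The proof gives slightly more than Theorem~\ref{thm:main}. Let $b(v)$ be the total weight leaving $v$ minus the total weight entering $v$. Keeping the term $3s^2$ of Theorem~\ref{thm:first} in the argument of Section~\ref{sec:peel} yields
\[
\fasw(D)\;\le\;\frac{w(D)}2-\frac{\sqrt2}{12}\sum_{v\in V}\sqrt{w_2(v)^2+3b(v)^2}.
\]

It also shows when the first inequality in \eqref{eq:fas} is tight. Once arcs of weight zero and isolated vertices are discarded, this happens exactly when each component of $D$ is a directed triangle with three equal weights. Indeed, tightness forces $s=0$ and equality in \eqref{eq:cs} at every vertex. Equality in Cauchy--Schwarz means that $|X|$ takes only one nonzero value, say $t$. Every subset sum of $a$ is a value of $X$, so $a=(t,-t)$ up to order. Each component is therefore a directed cycle, of length $\ell\ge3$ say, with constant weight $t$. Its maximum surplus is $(\ell-2)t$. This equals its contribution $\ell t/3$ to $\frac{\sqrt2}6\sum_vw_2(v)$ if $\ell=3$, and exceeds it otherwise.

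Finally, Zhou \cite[Section~5]{Zho26} asks for the value of $\kappa(q)=\inf_{\norm a_2=1}\E|\sum_ja_jB_j(q)|$ at a fixed $q\in(0,1)$, and conjectures that it is $\min\{q,\sqrt2\,q(1-q)\}$. The conjecture needs to be amended for $q>1/\sqrt2$. Take one coordinate equal to $1$ and $N$ coordinates equal to $-1/(qN)$. As $N\to\infty$, the norm tends to $1$ and the sum tends to $B_1(q)-1$ in $L_2$, so $\kappa(q)\le1-q$. It is natural to ask whether $\kappa(q)=\min\{q,\,1-q,\,\sqrt2\,q(1-q)\}$. The recurrence \eqref{eq:rec} relies on averaging over $q$, and our argument does not answer this question.

\end{document}
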